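\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Iso}{Iso}

\title{Hill operator with compactly supported perturbations:\\ the inverse resonance problem on the line.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the Schr\"odinger operator on $\R$ with a periodic potential $p$ plus a compactly supported potential $q$. We solve the inverse resonance problem, with no restriction on the number of gaps. We characterize the possible eigenvalues and resonances, and prove that, together with a choice of signs, they are in one-to-one correspondence with the pairs $(p,q)$ modulo translation. We then show that open gaps can make the signs redundant. If all gaps are open, only finitely many perturbations shorter than the period share their eigenvalues and resonances, up to shifts by periods. For generic $p$, these data alone determine, up to such shifts, \emph{every} perturbation shorter than half the period, and a generic perturbation of any length. The constant one half cannot be increased for any $p$.
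\end{abstract}

\section{Introduction.}

We consider the operator
\[
H=H_0+q,\qquad H_0=-\frac{d^2}{dx^2}+p,
\]
in $L^2(\R)$. The potentials $p\in L^2(\R/\Z)$ and $q\in L^2(\R)$ are real, and the \emph{perturbation} $q$ has compact support. The \emph{length} of $q$ is the length of the convex hull of its support. For $t>0$, let $\mathcal Q_t$ be the class of perturbations for which this hull is $[-t/2,t/2]$.

For $p=0$ the theory is well developed. The distribution of resonances was found by Zworski \cite{Z1}. On the half-line, the eigenvalues and resonances determine $q$ \cite{K1,BKW}. On the line they do not \cite{Z2,K2}. Korotyaev \cite{K2} restored uniqueness by adding a sequence of signs and characterized the resulting data. One may instead prescribe a part of the potential \cite{XY}.

For periodic $p$, resonances were studied by Firsova \cite{F} and Korotyaev \cite{K3} on the line, and by Korotyaev and Schmidt \cite{KS} on the half-line. The inverse results of \cite{K3,KS} prescribe the number of eigenvalues in remote gaps. Brown and Weikard \cite{BW} proved uniqueness on the half-line for certain algebro-geometric backgrounds.

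More is known for periodic Jacobi operators, which have finitely many gaps and, after a finitely supported perturbation, finitely many resonances. For the half-lattice see Kozhan \cite{Ko} and the references there. On the whole lattice, Iantchenko and Korotyaev \cite{IK} parametrize the perturbations of a known background by two functions, the inverse transmission coefficient and a Jost function. They point out that the inverse resonance problem for the operator $H$ is open. In this paper we solve that problem. Our data contain no Jost function, and only the spectrum of $H_0$ is assumed known.

We first describe the spectrum and the resonances. Adding a constant to $p$, we may write
\[
\sigma=\sigma(H_0)=\bigcup_{j\ge1}[E_{j-1}^+,E_j^-],\qquad 0=E_0^+<E_1^-\le E_1^+<E_2^-\le\dots
\]
The gaps are $\gamma_0=(-\infty,0)$ and $\gamma_j=(E_j^-,E_j^+)$. A gap is \emph{open} if it is not empty, and its finite endpoints are then called \emph{edges}. A point $E_j^-=E_j^+$ is a \emph{closed gap}. Let $\Delta$ be the Lyapunov function, which is determined by $\sigma$. Let $\Iso(\sigma)$ be the set of all $p$ with spectrum $\sigma$.

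Let $\Lambda$ be the two-sheeted Riemann surface of $\Omega=\sqrt{1-\Delta^2}$. Its branch points are the edges. We identify the physical sheet with $D=\C\setminus\sigma$; there the multiplier $\rho=\Delta+i\Omega$ satisfies $|\rho|<1$. For a function $f$ on $\Lambda$, we write $f^\sharp$ for its composition with the interchange of sheets. We put $\la=z^2$, with $\Im z\ge0$ on the physical sheet, and
\[
\Pi=\{z:\Im z\ge1\}.
\]
Exponential type always refers to $z$, and a dot denotes $\partial_\la$.

Let $\psi_\pm$ be Floquet solutions of $H_0\psi=\la\psi$ with multipliers $\rho^{\pm1}$. Let $f_\pm$ be the solutions of $Hf=\la f$ that equal $\psi_\pm$ near $\pm\infty$. With $\{f,g\}=fg'-f'g$, put
\[
a=\frac{\{f_-,f_+\}}{\{\psi_-,\psi_+\}},\qquad w=2i\Omega a .
\]
Then $1/a$ is the transmission coefficient, and $w$ is holomorphic on $\Lambda$. We use the terminology of \cite{K3,IK}.

\begin{definition}
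The states of $H$ are the zeros of $w$ on $\Lambda$ that do not lie over closed gaps, counted with multiplicity. A state is an eigenvalue, a resonance or a virtual state according as it lies in $D$, on the second sheet, or at an edge.
\end{definition}

The states determine $w$ by an explicit formula (Lemma \ref{states}). Hence they are characterized once the possible functions $w$ are known.

\begin{definition}\label{class}
For $t>0$, the class $\mathcal W_t$ consists of the functions
\[
w=2i\Omega(1+A)-J,
\]
where $A,J$ are real entire functions of $\la$ of exponential type and $J$ vanishes at the closed gaps, for which
\[
a=\frac{w}{2i\Omega},\qquad I=ww^\sharp-4\Omega^2=4(1-\Delta^2)(2A+A^2)+J^2
\]
have the following properties.

1) $a=1-q_0/(2iz)+O(z^{-2})$ in $\Pi$, for some $q_0\in\R$.

2) $I\ge0$ on $\sigma$, the type of $I$ is exactly $2t+2$, and $\int_\R z^2|I(z^2)|\,dz<\infty$.

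3) The zeros of $a$ in $D$ are real and simple.

4) $I$ has a zero between any two zeros of $a$ in the same gap. It also has a zero in each open gap $\gamma_j$, $j\ge1$, whose closure on the physical sheet contains no zero of $w$.
\end{definition}

\begin{theorem}[Characterization]\label{T1}
Let $t>0$. A function $w$ comes from some $p\in\Iso(\sigma)$ and some perturbation of length $t$ if and only if $w\in\mathcal W_t$.
\end{theorem}

Next we describe all operators with given states. The following data play the role of the signs of \cite{K2}. Write $\nu(\zeta)=\ord_\zeta I$.

\begin{definition}\label{mark}
A marking of $w$ is a pair $\xi=(n,\ve)$ with the following properties.

a) $n$ is an integer-valued function on $D$ with $0\le n(\zeta)\le\nu(\zeta)$ and $n(\bar\zeta)=n(\zeta)$.

b) $\ve=\pm1$ is a locally constant function on the gaps with the zeros of $I$ removed. It changes sign at $\zeta$ exactly when $n(\zeta)$ is odd.

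c) $\ve\dot a>0$ at each zero of $a$ in $D$. Near each edge $E_j^\pm$ with $w(E_j^\pm)\ne0$, one has $\pm\ve a>0$ in $\gamma_j$.
\end{definition}

A pair $(p,q)$ with $q\ne0$ defines a marking. Locally in $D$, choose $\psi_-$ holomorphic in $\la$, nontrivial for each $\la$, and real for real $\la$. The Wronskian $\{\psi_-,f_-\}$, taken to the right of $\supp q$, is the numerator of a reflection coefficient. Let $n(\zeta)$ be its order of vanishing at $\zeta$, and let $\ve$ be its sign in the gaps. A common translation of $p$ and $q$ changes neither $w$ nor $\xi$, so we may centre $q$.

\begin{theorem}[Uniqueness and reconstruction]\label{T2}
The mapping $(p,q)\mapsto(w,\xi)$ is a bijection from $\Iso(\sigma)\times\mathcal Q_t$ onto the set of all $w\in\mathcal W_t$ with all their markings. The potential $p$ is recovered from the system \eqref{abel}, and then $q$ from a two-spectra problem on an interval.
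\end{theorem}

Now fix $p$ and discard the marking. Two perturbations are \emph{equivalent} if one is an integer shift of the other; they then have the same states. We say that $q$ is \emph{determined by its states} if every perturbation of the same $p$ with the same states is equivalent to $q$. Nothing is assumed about the position or the length of the competitor.

If $p=0$ and $I$ has infinitely many non-real zeros, Theorem \ref{T2} gives a continuum of perturbations in $\mathcal Q_t$ with the same states. When gaps are open, a change of marking tends to change $p$, and the picture is very different.

\begin{theorem}\label{T3}
Let all gaps of $p$ be open, and let $q$ have length $t<1$. Then the perturbations with the same states as $q$ form at most $20(1-t)^{-2}$ equivalence classes.
\end{theorem}

\begin{theorem}\label{T4}
There is a dense $G_\delta$ set $\mathcal R\subset L^2(\R/\Z)$, which is also dense in every $\Iso(\sigma)$ with all gaps open, such that i) and ii) hold for each $p\in\mathcal R$.

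i) Every perturbation of length less than $1/2$ is determined by its states. More generally, at most $1/(1-t)$ equivalence classes share the states of a perturbation of length $t<1$.

ii) For any $x_1<x_2$, the perturbations determined by their states form a dense $G_\delta$ subset of $L^2(x_1,x_2)$.

iii) On the other hand, for every $p\in L^2(\R/\Z)$ and every $t>1/2$, some perturbation of length at most $t$ is not determined by its states.
\end{theorem}

Some condition on $p$ is needed in i) and ii): if $p$ is even, then $q(x)$ and $q(-x)$ have the same states. We do not decide whether uniqueness holds at length exactly $1/2$, or whether finiteness persists for $t\ge1$.

Several ingredients come from earlier work. The functions $w,A,J$ are those of \cite{K3,IK}. The left side of \eqref{abel} is the generalized Abel map of Sodin and Yuditskii \cite{SY}. The relation between the character of a reflection coefficient and the background appears, for Jacobi matrices, in Volberg and Yuditskii \cite{VY}. The counting in Theorem \ref{T3} is Plotkin's argument from coding theory \cite{P}; compare the work of Cilleruelo and C\'ordoba \cite{CC} on lattice points on arcs.

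{\bf Plan of the paper.} Section \ref{prel} collects facts about $H_0$ and the scattering problem. Section \ref{direct} derives the properties of the data. Section \ref{inv} solves an inverse scattering problem for a known background. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{p12}, and Theorems \ref{T3} and \ref{T4} in Sections \ref{p3} and \ref{p4}.

\section{Preliminaries.}\label{prel}

We use the standard theory of functions of exponential type \cite{B}. In particular, an entire quotient of two such functions has exponential type. If an entire function of $\la$ of exponential type is $O(|z|^Ke^{\tau\Im z})$ in $\Pi$, then it is $O((1+|z|)^Ke^{\tau|\Im z|})$ everywhere. This follows from evenness in $z$ and the Phragm\'en--Lindel\"of theorem in a strip. We write $PW_\ell$ for the entire functions of $z$ of type at most $\ell$ that are square integrable on one horizontal line, and hence on all of them.

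\subsection{Floquet solutions and the Riemann surface $\Lambda$.}

Let $Y_0(x,\la)$ be the fundamental matrix of $H_0y=\la y$, acting on $(y,y')^\top$, with $Y_0(0)=1$. Put $M=Y_0(1)$ and $\vp=M_{12}$, so that $\tr M=2\Delta$. For vectors write $\{e,e'\}=\det(e,e')$. Set
\[
e_\pm=\binom1{m_\pm},\qquad m_\pm=\frac{\rho^{\pm1}-M_{11}}{\vp},\qquad N=\{e_-,e_+\}=\frac{2i\Omega}{\vp}.
\]
Then $Me_\pm=\rho^{\pm1}e_\pm$ and $e_+=e_-^\sharp$. We normalize $(\psi_\pm,\psi_\pm')^\top=Y_0e_\pm$. The following facts are classical; see \cite{M,MO,K4} and the summaries in \cite{K3,KS}.

\smallskip
(P1) At a closed gap $M=\pm1$. At an edge $M$ is a nontrivial Jordan block. The function $\vp$ is positive on $\gamma_0$ and its zeros are simple. There is one zero $\mu_j$ in each $[E_j^-,E_j^+]$, $j\ge1$, there are no others, and $\sqrt{\mu_j}=\pi j+o(1)$.

(P2) Over the closure of an open gap $\gamma_j$, $j\ge1$, lies a circle $\gamma_j^c\subset\Lambda$. The function $m_-$ has one simple pole $P_j$ on each $\gamma_j^c$, lying over $\mu_j$, and no other poles. The mapping $p\mapsto(P_j)$ is a homeomorphism of $\Iso(\sigma)$ onto $\prod\gamma_j^c$. Potentials with all gaps open are dense in $L^2(\R/\Z)$.

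(P3) For each $x$, the functions $\pm\psi_\pm'/\psi_\pm$ are Herglotz functions of $\la$. In the interior of $\sigma$ their boundary values are finite and non-real.

(P4) Let $\delta>0$, and let $z\to\infty$ with $\Im z\ge0$ and $\operatorname{dist}(z,\pi\Z)\ge\delta$. Then $\rho=e^{iz}(1+O(1/z))$ and $z\vp=(1+O(1/z))\sin z$. Locally uniformly in $x$,
\begin{equation}\label{as}
\psi_\pm=e^{\pm izx}(1+O(1/z)),\qquad \psi_\pm'/\psi_\pm=\pm iz+O(1).
\end{equation}
On the imaginary axis, $m_-=-iz+o(1)$.

(P5) The imaginary part of the quasi-momentum, $v=-\log|\rho|$, is positive and harmonic in $D$ and vanishes on $\sigma$. The difference $v-\Im z$ is bounded. The heights $h_j=\max_{[E_j^-,E_j^+]}v$ are summable, and the finite gaps have finite total length in the variable $z$.

\smallskip
{\bf Regular frames.} Near any point we can choose eigenvectors $\hat e_\pm=c_\pm e_\pm$ that are holomorphic and nonzero in the local parameter of $\Lambda$, and real in the gaps. A hat marks quantities computed with such vectors. In the interior of $\sigma$, including the closed gaps, we take $\hat e_\pm=e_\pm$. Away from the edges, $\hat N\ne0$.

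At an edge $E$ the local parameter is $\kappa=\sqrt{\la-E}$. We take $\hat e_\pm=(M-\rho^{\mp1})e$, where $e\in\R^2$ satisfies $\{e,M(E)e\}\ne0$. Then $\hat e_+(\kappa)=\hat e_-(-\kappa)$, and $\hat N=-2i\Omega\{e,Me\}$ has a simple zero at $\kappa=0$. Moreover,
\begin{equation}\label{signN}
\mp\hat N>0\quad\text{in $\gamma_j$ near $E_j^\pm$.}
\end{equation}
Indeed, choose $x$ with $\hat\psi_\pm(x,E)\ne0$. By (P3), $\hat N/(\hat\psi_-\hat\psi_+)$ increases in the gap, and it vanishes at $E$.

\smallskip
Let $g(\la,\zeta)$ be the Green function of $D$ and $\omega(\la,\cdot)$ its harmonic measure. For an entire function $f\not\equiv0$ put
\[
g_f=\sum_{\zeta\in D}(\ord_\zeta f)\,g(\cdot,\zeta).
\]

\begin{lemma}\label{green}
Suppose $|f|\le Ce^{\tau|\Im z|}$. Then $|f|e^{g_f}\le C'e^{\tau\Im z}$ in $D$, and $g_f$ tends to zero at each point of $\sigma$. If $f\in L^1(\R,dz)$, then $|f|e^{g_f}$ is integrable on the line $\Im z=1$.
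\end{lemma}

\begin{proof}
Let $g'$ be a finite partial sum of $g_f$. The function $\log|f|+g'-\tau v$ is subharmonic and bounded above in $D$, with boundary values at most $\log C$. By the maximum principle, $h=|f|e^{g'-\tau v}\le C$. With (P5), this gives the first claim.

As a function of $z$ in the upper half-plane, $h$ is bounded and subharmonic. Its boundary values are $|f|$ on the bands and at most $C$ on the gaps, whose total length is finite. Majorizing $h$ by its Poisson integral gives the last claim.

Finally, take a circle $|\la|=R$ free of zeros of $f$. The sum $g_f$ is bounded on it. Its finitely many terms with $|\zeta|<R$ vanish on $\sigma$. Inside the circle, the sum of the other terms is at most a constant times the harmonic measure of the circle in $D\cap\{|\la|<R\}$. This tends to zero at $\sigma\cap\{|\la|<R\}$.
\end{proof}

\subsection{Scattering by compactly supported perturbations.}

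Call a $2\times2$ matrix function $T(\la)$ \emph{admissible} if it is real entire of exponential type and $\det T=1$. Define $a,b,B$ on $\Lambda$ by
\begin{equation}\label{T}
Te_-=ae_-+be_+,\qquad Te_+=b^\sharp e_-+a^\sharp e_+,\qquad B=Nb=\{e_-,Te_-\}.
\end{equation}
With $w=2i\Omega a$ and $I=ww^\sharp-4\Omega^2$, taking determinants and traces gives
\begin{equation}\label{alg}
aa^\sharp-bb^\sharp=1,\qquad w=\rho\tr T-\tr TM,\qquad I=4\Omega^2bb^\sharp=\vp^2BB^\sharp .
\end{equation}
In the interior of $\sigma$ we have $a^\sharp=\bar a$ and $b^\sharp=\bar b$, so $|a|^2=1+|b|^2$.

Passing to a regular frame does not change $a$, $a^\sharp$ or $bb^\sharp$, while $\hat B=\hat N\hat b=c_-^2B$. The function $a\hat N=\{T\hat e_-,\hat e_+\}$ is holomorphic, and
\begin{equation}\label{edge}
\hat B=-a\hat N\quad\text{at every edge.}
\end{equation}
Near an edge, $a\hat N$ is $w$ times a nonvanishing factor. It has at most a simple zero in $\kappa$, because $|a|\ge1$ on $\sigma$.

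Now let $\supp q\subset[x_1,x_2]$. Let $Y$ be the fundamental matrix of $Hy=\la y$ that equals $Y_0$ for $x\le x_1$. Then $Y=Y_0T_q$ for $x\ge x_2$, where $T_q$ is admissible and has the coefficient $a$ of the introduction. For fixed $p$, the matrix $T_q$ determines the transfer matrix across any large interval, and hence determines $q$ by Borg's theorem. Likewise $M$ determines $p$.

Differentiating Wronskians in $x$, we get
\[
a=1-\frac1N\int q\psi_+f_-\,dx,\qquad B=\int q\psi_-f_-\,dx,\qquad B^\sharp=\int q\psi_+f_+\,dx .
\]
The usual Volterra estimates show that $f_\pm$ also satisfy \eqref{as}. Hence, in the region of (P4),
\begin{equation}\label{born}
\begin{gathered}
a=1-\frac1{2iz}\int q\,dx+O(z^{-2}),\\
B=\int qe^{-2izx}(1+O(1/z))\,dx,\qquad B^\sharp=\int qe^{2izx}(1+O(1/z))\,dx,
\end{gathered}
\end{equation}
uniformly for $q$ in bounded subsets of $L^2(x_1,x_2)$.

We shall use the weighted norm $\|X\|_z=\|\diag(1,1/z)\,X\diag(1,z)\|$. By \eqref{as}, in $\Pi$ and in the region of (P4),
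\begin{equation}\label{frame}
\diag(1,1/z)\,Y_0(x)(e_-,e_+)\diag(e^{izx},e^{-izx})\quad\text{and its inverse are bounded.}
\end{equation}

\section{Inverse resonance problem.}

\subsection{Characteristic properties of the data.}\label{direct}

\begin{lemma}\label{exist}
Let $w$ satisfy Definition \ref{class}, except possibly for 4). Then $w$ has a marking if and only if 4) holds.
\end{lemma}

\begin{proof}
Each gap contains finitely many zeros of $a$. At these zeros, and at the edges where $w\ne0$, we have $I\neq0$, and c) prescribes $\ve$. The signs prescribed at an edge and at the nearest zero of $a$ in the gap agree. Those at consecutive zeros of $a$ are opposite. Those at the two edges of a gap without zeros of $a$ are also opposite. Since $\ve$ can change only at zeros of $I$, condition 4) is necessary. Conversely, put $n=1$ at one zero of $I$ in each interval where a change is required, and $n=0$ elsewhere.
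\end{proof}

\begin{lemma}\label{nec}
If $q$ has length $t>0$, then $w\in\mathcal W_t$, and the orders and signs of $\hat B$ form a marking. If $q\in\mathcal Q_t$, the functions $e^{itz}B$ and $e^{itz}B^\sharp$ are bounded in $\Pi$ and have mean type zero.
\end{lemma}

Here the mean type of $f$ is $\limsup_{y\to+\infty}y^{-1}\log|f(iy)|$. It is additive under products of functions of bounded type in a half-plane.

\begin{proof}
We may assume $q\in\mathcal Q_t$. By \eqref{alg}, $1+A=\frac12\tr T_q$ and $J=\tr T_q(M-\Delta)$. Thus $w$ has the required form. By \eqref{born}, condition 1) holds, $e^{itz}B$ and $e^{itz}B^\sharp$ are bounded in $\Pi$, and both are square integrable on $\Im z=1$.

Suppose the mean type of $e^{itz}B$ is negative. We have
\[
B=\psi_-f_-\Big(\frac{f_-'}{f_-}-\frac{\psi_-'}{\psi_-}\Big)\Big|_{x=t/2}.
\]
So the Weyl functions of $p+q$ and $p$ on $(-\infty,t/2)$ differ by $O(e^{-2\delta\Im z})$ along non-real rays, for some $\delta>0$. By the local Borg--Marchenko theorem \cite{S,Be}, the two potentials then agree on $(t/2-\delta,t/2)$. This contradicts $q\in\mathcal Q_t$. The same argument applies to $B^\sharp$. Now 2) follows from $\la I=(z\vp)^2BB^\sharp$.

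The zeros of $a$ in $D$ are eigenvalues of $H$, hence real. At such a zero $\hat f_-=\hat b\hat f_+$ with $\hat b\ne0$. The identity $\partial_\la\{\hat f_-,\hat f_+\}=\int\hat f_-\hat f_+\,dx$ gives
\[
\dot a\hat B=\hat b^2\|\hat f_+\|^2>0 .
\]
This proves 3) and the first part of c). The second part follows from \eqref{signN} and \eqref{edge}. Properties a) and b) follow from $I=4\Omega^2\hat b\hat b^\sharp$ and reality. Lemma \ref{exist} gives 4).
\end{proof}

\begin{lemma}\label{states}
The states determine $w$, and hence the length of $q$.
\end{lemma}

\begin{proof}
The entire function $F=ww^\sharp$ has order at most $1/2$ in $\la$. Its zeros are the projections of the states, together with double zeros at the closed gaps. By \eqref{born}, $a\to1$ uniformly on the circles $|z|=\pi(j+\frac12)$ of the physical sheet. Since $F=4\Omega^2|a|^2$ on $\sigma$, this fixes the constant in the Hadamard product for $F$.

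Apply the Poisson--Jensen formula to $a$ in the part of $D$ inside these circles, and let $j\to\infty$. By monotone convergence,
\begin{equation}\label{PJ}
\log|a(\la)|=\frac12\int_\sigma\log\frac{F(x)}{4\Omega^2(x)}\,\omega(\la,dx)-\sum_k g(\la,\la_k),
\end{equation}
where $\la_k$ are the eigenvalues. The sum converges by Lemma \ref{green} for $F$. Since $a(-\infty)=1$, this determines $a$. The length is read from the type of $I$, and $I\equiv0$ exactly when $q=0$.
\end{proof}

\subsection{Inverse scattering problem.}\label{inv}

We need the two-spectra theorem of Marchenko and Ostrovskii \cite[Lemma 3.4.2 and Theorem 3.4.1]{M}. It states the following. Two real entire functions $u_{12},u_{22}$ of $\la$ form the second column of the transfer matrix of a real $L^2$ potential with integral $2c$, on an interval of length $\ell$, if and only if
\begin{equation}\label{MO}
z^2u_{12}-z\sin\ell z+c\cos\ell z\in PW_\ell,\qquad zu_{22}-z\cos\ell z-c\sin\ell z\in PW_\ell,
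\end{equation}
and their zeros are real, simple and interlacing. By reflection of the interval, the entry $u_{11}$ of a transfer matrix satisfies the same relation as $u_{22}$.

\begin{theorem}\label{key}
Fix $p$ and $x_1<x_2$. Let $T$ be admissible, and suppose that:

i) $a=1-q_0/(2iz)+O(z^{-2})$ in $\Pi$, with $q_0\in\R$;

ii) $e^{2ix_2z}B$ and $e^{-2ix_1z}B^\sharp$ are bounded in $\Pi$ and square integrable on $\Im z=1$;

iii) the zeros of $a$ in $D$ are real, and $\dot a\hat B>0$ at each of them.

\noindent Then $T=T_q$ for a unique perturbation $q$, and $\supp q\subset[x_1,x_2]$.
\end{theorem}

\begin{proof}
Choose $y\ge x_2$ such that $\hat\psi_+(y,\la)\ne0$ at all zeros of $a$ in $D$. This excludes only countably many $y$. Put $\ell=y-x_1$ and
\[
U=(u_{ij})=Y_0(y)\,T\,Y_0(x_1)^{-1}.
\]
We show that $U$ is a transfer matrix.

\emph{Step 1: asymptotics.} Let the subscript $*$ refer to the perturbation equal to $q_0/\ell$ on $[x_1,y]$ and zero elsewhere. By \eqref{frame}, for $z\in\Pi$ and $\eta=\Im z$,
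\[
\|U-U_*\|_z\le C\big(|a-a_*|e^{\ell\eta}+|a^\sharp-a_*^\sharp|e^{-\ell\eta}
+|b-b_*|e^{-(x_1+y)\eta}+|b^\sharp-b_*^\sharp|e^{(x_1+y)\eta}\big).
\]
Here $|b|\asymp|B/z|$, $|b^\sharp|\asymp|B^\sharp/z|$ and $a^\sharp=(1+bb^\sharp)/a$. So the first two terms are $O(z^{-2}e^{\ell\eta})$. The last two, multiplied by $|z|$, are $O(e^{\ell\eta})$ and square integrable on $\eta=1$. Therefore, with $X=U-U_*$,
\begin{equation}\label{PW}
zX_{11},\ z^2X_{12},\ X_{21},\ zX_{22}\in PW_\ell .
\end{equation}
In particular \eqref{MO} holds, and so does its analogue for $u_{11}$.

\emph{Step 2: a Herglotz matrix.} Put $m_1=(\psi_-'/\psi_-)(x_1)$ and $m_2=(\psi_+'/\psi_+)(y)$. Let $k_-$ be the first component of $Y_0(y)Te_-$, and $k_+$ that of $Y_0(x_1)T^{-1}e_+$. Define
\[
G=-\frac1{aN}\begin{pmatrix}\psi_-(x_1)k_+&\psi_-(x_1)\psi_+(y)\\ \psi_-(x_1)\psi_+(y)&k_-\psi_+(y)\end{pmatrix}
=-\frac1d\begin{pmatrix}u_{22}-m_2u_{12}&1\\1&u_{11}+m_1u_{12}\end{pmatrix},
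\]
where $d=m_2(u_{11}+m_1u_{12})-u_{21}-m_1u_{22}$. This is the candidate for the resolvent kernel at the points $x_1,y$. The first expression is unchanged in a regular frame. The second, with $\det U=1$, gives
\begin{equation}\label{Q}
-G^{-1}=\frac1{u_{12}}\begin{pmatrix}-u_{11}&1\\1&-u_{22}\end{pmatrix}+\begin{pmatrix}-m_1&0\\0&m_2\end{pmatrix}.
\end{equation}

By iii), $G$ is holomorphic for $\Im\la>0$. Its boundary behaviour is as follows.
\begin{itemize}
\item In the interior of $\sigma$, $G$ is continuous, and $\Im G\ge0$ by \eqref{Q} and (P3).
\item In the gaps $G$ is real, with poles only at the zeros $\la_k$ of $a$. At such a zero $T\hat e_-=\hat b\hat e_+$, so the principal part of $G$ is
\[
\frac{\hat B}{\dot a\hat N^2}\,\frac{rr^\top}{\la_k-\la},\qquad r=(\hat k_+,\hat\psi_+(y))^\top\in\R^2,
\]
with all coefficients taken at $\la_k$. Its imaginary part is nonnegative by iii).
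\item At an edge $E$, $G=O(|\la-E|^{-1/2})$, since $a\hat N$ has at most a simple zero.
\item On the circles $|z|=\pi(j+\frac12)$, \eqref{as} and \eqref{PW} give $d=2ize^{-i\ell z}(1+o(1))$ and $G=O(1/z)$.
\end{itemize}
Apply the minimum principle to $\Im(e^\top Ge)$, $e\in\R^2$, in large half-discs. The singularities at the edges are $o(|\la-E|^{-1})$, so they may be ignored by Phragm\'en--Lindel\"of. We get $\Im G\ge0$. Thus $G$, and with it the matrix \eqref{Q}, is a Herglotz function.

\emph{Step 3: interlacing.} The off-diagonal entry of \eqref{Q} shows that the zeros of $u_{12}$ are real and simple. Let $\mu$ be one of them, so that $u_{11}(\mu)u_{22}(\mu)=1$.

The functions $-m_1$ and $m_2$ have point masses only at their poles in the gaps. They cannot both have a pole at $\mu$. Otherwise $Y_0(x_1)\hat e_-$ and $Y_0(y)\hat e_+$ would be multiples of $(0,1)^\top$, a direction preserved by $U(\mu)$. This would give $a(\mu)=0=\hat\psi_+(y,\mu)$, against the choice of $y$. Hence one of the diagonal entries of \eqref{Q} yields $u_{22}(\mu)\dot u_{12}(\mu)>0$.

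Both $u_{12}$ and $u_{22}$ are positive near $-\infty$. So $u_{22}$ vanishes before the first zero of $u_{12}$ and between any two consecutive ones. By Rouch\'e's theorem on $|z|=\pi(j+\frac14)/\ell$, these zeros are simple and there are no others.

\emph{Step 4: the potential.} By the two-spectra theorem, some real $V\in L^2(x_1,y)$ has a transfer matrix $U^V$ with the same second column as $U$. Since both determinants equal one, the first columns differ by $h\,(u_{12},u_{22})^\top$ with $h$ entire. Moreover,
\[
zhu_{12}=z(u_{11}-u_{11}^V)\in PW_\ell .
\]
Thus $h\to0$ on the circles $|z|=\pi(j+\frac12)/\ell$, and $h=0$. Hence $T=T_q$, where $q=V-p$ on $[x_1,y]$ and $q=0$ elsewhere. Since $T$ determines $q$ and $y$ can be arbitrarily close to $x_2$, we get $\supp q\subset[x_1,x_2]$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}.}\label{p12}

By Lemmas \ref{exist} and \ref{nec}, it suffices to show that a function $w\in\mathcal W_t$ with a marking $(n,\ve)$ comes from exactly one pair in $\Iso(\sigma)\times\mathcal Q_t$.

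\medskip\noindent{\bf Surjection and reconstruction.}

\emph{Step 1: phases.} Lemma \ref{green} applies to $\la I$ with $\tau=2t+2$. So there is a function $S$, holomorphic for $\Im\la>0$, with
\[
\log|S|=\tfrac12\log|I|+\sum_{\zeta\in D}\big(\tfrac12\nu(\zeta)-n(\zeta)\big)g(\cdot,\zeta).
\]
The right side is invariant under $\la\mapsto\bar\la$. It is harmonic in $D$, apart from the singularities $n(\zeta)\log|\la-\zeta|$. Hence $S$ continues across each open gap, vanishes to order $n(\zeta)$ at $\zeta$, and has constant argument modulo $\pi$ on each gap. By b), there are $\alpha_m\in\R/2\pi\Z$ with
\[
S=e^{i\alpha_m}\ve|S|\quad\text{on }\gamma_m .
\]
We normalize $S$ by $\alpha_0=0$.

\emph{Step 2: the periodic potential.} For an open gap $\gamma_m$, $m\ge1$, put $\omega_m(\la)=\omega(\la,\sigma\cap[0,E_m^-])$. Extend it to $\sigma$ by its boundary values $1$ and $0$. Given $(P_j)\in\prod\gamma_j^c$, let $\mu_j$ be the projection of $P_j$. Put $s_j=-1$ if $P_j\in D$, and $s_j=1$ otherwise. At a closed gap put $\mu_j=E_j^\pm$ and $s_j=1$. Consider the system
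\begin{equation}\label{abel}
\pi\sum_{j\ge1}s_j\,\omega_m(\mu_j)=-\alpha_m\pmod{2\pi}\qquad\text{for all open }\gamma_m,\ m\ge1 .
\end{equation}
We claim that it has a solution.

Each term is a continuous map $\gamma_j^c\to\R/2\pi\Z$. Its degree is $\pm1$ if $j=m$, because $\omega_m$ passes from $1$ to $0$ across $\gamma_m$. Its degree is zero if $j\ne m$. Outside a circle that meets $\R$ in $\gamma_0$ and $\gamma_m$, the maximum principle gives $\omega_m\le C_mv$. So $\omega_m(\mu_j)\le C_mh_j$ for $j>m$, and each series converges uniformly.

Now freeze all $P_j$ with $j>k$. The left sides with $m\le k$ define a map of degree $\pm1$ between tori of the same finite dimension, and such a map is onto. Thus any finite set of the equations is solvable. Compactness of $\prod\gamma_j^c$ proves the claim. Let $p\in\Iso(\sigma)$ correspond to a solution by (P2).

\emph{Step 3: the function $B$.} For $\mu$ in a finite gap, let $\beta_\mu$ be holomorphic for $\Im\la>0$, positive on $\gamma_0$, with $|\beta_\mu|=e^{-g(\cdot,\mu)}$. By the Cauchy--Riemann equations, its argument increases along each band by $\pi$ times the harmonic measure of that band at $\mu$. So its argument at $x\in\gamma_m$ is $\pi\omega_m(\mu)-\pi\mathbf 1_{\mu<x}$. Put
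\begin{equation}\label{B}
B=S\Phi,\qquad \Phi=\frac1\vp\prod_{\mu_j\in D}\beta_{\mu_j}^{s_j}.
\end{equation}
The product converges by Lemma \ref{green} for $\la\vp^2$. Since $\arg\vp(x)=-\pi\#\{j:\mu_j<x\}$, the argument of $\Phi$ on $\gamma_m$ is the left side of \eqref{abel}, modulo $2\pi$. Therefore $B$ is real in every gap, with sign $\ve$, and extends to $D$ by reflection. The function $\Phi$ has no zeros in $D$, and it has double poles exactly at the poles of $m_-$ in $D$. Hence
\begin{equation}\label{ordB}
\hat B=c_-^2B\quad\text{has order $n(\zeta)$ at each $\zeta\in D$, and sign $\ve$ in the gaps.}
\end{equation}

Put $s=\vp B$, and define $s$ on the second sheet by $s^\sharp=I/s$. By construction,
\begin{equation}\label{sbound}
\big|\log|s^2/I|\big|=\big|\log|(s^\sharp)^2/I|\big|\le g_I+2g_\vp ,
\end{equation}
and the right side tends to zero on $\sigma$. In the interior of $\sigma$ we have $I\ge0$, so its zeros there have even order. By Schwarz reflection applied to $s^2/I$, the function $s$ continues across the bands with $|s|^2=I$ on them. Its continuation is therefore $s^\sharp$. Near the edges $s$ is bounded. Thus $s$ is holomorphic on $\Lambda$.

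At a closed gap, $I$ and hence $s$ vanish. So $a$ and $b=s/(2i\Omega)=B/N$ are regular in the interior of $\sigma$. We also have $aa^\sharp-bb^\sharp=1$.

\emph{Step 4: the matrix $T$.} Define $T$ by \eqref{T}. It is invariant under $\sharp$, so it is a real meromorphic function of $\la$, and $\det T=1$. We check that it has no poles.

This is clear in the interior of $\sigma$. At $\zeta\in D$, the off-diagonal entries of $T$ in a regular frame have orders $n(\zeta)\ge0$ and $\nu(\zeta)-n(\zeta)\ge0$.

At an edge we have
\[
\hat B(\kappa)\hat B(-\kappa)=(a\hat N)(\kappa)\,(a\hat N)(-\kappa)+\hat N^2(\kappa).
\]
The right side is holomorphic. So $\hat B$ is holomorphic, and $\hat B=\pm a\hat N$ at $\kappa=0$. If this value is nonzero, then c), \eqref{signN} and \eqref{ordB} select the minus sign. In either case,
\[
T\hat e_-=\hat N^{-1}\big(a\hat N\,\hat e_-+\hat B\,\hat e_+\big)
\]
is holomorphic at $\kappa=0$, and so is $T\hat e_+$. Hence $T$ has at most a simple pole in $\kappa$. Being even in $\kappa$, it is regular.

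\emph{Step 5: growth.} By \eqref{sbound},
\[
|B|,\ |B^\sharp|\le\big(|\la I|e^{g_I}\big)^{1/2}\,\frac{e^{g_\vp}}{|z\vp|}.
\]
In $\Pi$ we have $|z\vp|\asymp e^{\Im z}$, so $g_\vp$ is bounded there by Lemma \ref{green} for $\la\vp^2$. The same lemma for $\la I$ now shows that $B$ and $B^\sharp$ are $O(e^{t\Im z})$ in $\Pi$ and square integrable on $\Im z=1$.

The lemma and \eqref{sbound} also show that $\vp s$ and $\vp s^\sharp$ are $O(e^{C|z|})$ in $D$. By \eqref{T}, so is $\Omega^2\vp^2T$. Thus $T$ has exponential type and is admissible.

Theorem \ref{key} gives $T=T_q$ with $\supp q\subset[-t/2,t/2]$. Since $I$ has type $2t+2$, Lemma \ref{nec} shows that $q\in\mathcal Q_t$. By \eqref{ordB}, the pair $(p,q)$ has the prescribed data.

\medskip\noindent{\bf Uniqueness.}
Let $(p,q)$ and $(\wt p,\wt q)$ have the same data. We construct a matrix that conjugates one problem to the other, and show that it is $\pm1$.

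The function $\wt B/B$ has no non-real zeros or poles and is nonnegative in the gaps. In the interior of $\sigma$ its modulus is $\vp/\wt\vp>0$, by \eqref{alg} and (P1). So it has a square root $\chi$ in the upper half-plane that is real in the gaps and extends meromorphically to $D$ by reflection. The formula $\chi\chi^\sharp=\vp/\wt\vp$ continues $\chi$ meromorphically to $\Lambda$. Define
\[
\Gamma e_-=\wt e_-/\chi,\qquad \Gamma e_+=\wt e_+/\chi^\sharp .
\]
Then $\Gamma$ is meromorphic in $\la$. Since $\wt N/N=\chi\chi^\sharp$ and $\wt b/b=\chi/\chi^\sharp$,
\begin{equation}\label{conj}
\det\Gamma=1,\qquad \Gamma M=\wt M\Gamma,\qquad \Gamma T=\wt T\Gamma .
\end{equation}

In regular frames, $\Gamma$ sends $\hat e_-$ to a multiple of its counterpart. By \eqref{conj}, the square of the factor is the quotient of the two functions $\hat B$. These have equal orders everywhere, since the order is given by $n$ in $D$ and is determined by $I$ on $\sigma$. So the factor is finite and nonzero. With $\det\Gamma=1$, this shows that $\Gamma$ is regular off the edges. At an edge, $\Gamma\hat e_\pm$ are holomorphic, so $\Gamma$ is regular by the parity argument of Step 4. Thus $\Gamma$ is entire.

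The matrices $1,M,T,MT$ are linearly independent wherever $\Omega I\ne0$. By \eqref{conj} and Cramer's rule, the coefficients of the linear map $X\mapsto\Gamma X\Gamma^{-1}$ are quotients of functions of exponential type. They include $\pm\Gamma_{ij}^2$. Hence $\Gamma$ has exponential type.

By Lemma \ref{nec}, $\wt B/B$ is of bounded type and mean type zero in $\Pi$. It is holomorphic and zero-free on this closed half-plane. So $\log|\chi|$ is a Poisson integral, and it is $o(|z|)$ on each non-horizontal ray. By \eqref{frame},
\[
\|\Gamma\|_z\le C(|\chi|+|\chi|^{-1})
\]
in the region of (P4). Therefore $\Gamma$ has type zero. At the points $z=\pi(j+\frac12)$, $j\in\Z$, we have $|\chi|^2=\vp/\wt\vp\to1$, so $\|\Gamma\|_z$ is bounded there.

A function of type zero that is bounded on a two-sided arithmetic progression is constant \cite[Ch.~10]{B}. Apply this to the even functions $\Gamma_{11},\Gamma_{22}$ and to the odd functions $z\Gamma_{12}$ and $(\Gamma_{21}-\Gamma_{21}(0))/z$. We find that $\Gamma$ is constant and $\Gamma_{12}=0$. Then $\wt m_-=(\Gamma_{21}+\Gamma_{22}m_-)/\Gamma_{11}$, and the last statement of (P4) forces $\Gamma=\pm1$. Hence $\wt M=M$ and $\wt T=T$, so $\wt p=p$ and $\wt q=q$. \qed

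\medskip
In particular, the solution of \eqref{abel} is unique. The reconstruction runs as follows: \eqref{PJ} gives $w$, \eqref{abel} gives $p$, \eqref{B} and \eqref{T} give $T$, and the zeros of $u_{12},u_{22}$ give $p+q$.

\subsection{Proof of Theorem \ref{T3}.}\label{p3}

The case $q=0$ is covered by Lemma \ref{states}, so let $t>0$. All perturbations with the given states have the same $w$ and the same length $t$. Put $\delta=(1-t)/4$, and cover $\R/\Z$ by at most $5/(1-t)$ arcs of length $\delta$. It suffices to show that at most $4/(1-t)$ classes have the centre of their convex hull in one arc.

Let $q_1,\dots,q_K$, $K\ge2$, represent such classes. After integer shifts, they are all supported in one interval of length $t+\delta$. Since they share $a$ and $a^\sharp$,
\[
d_{ij}=\det(T_{q_i}-T_{q_j})=-(b_i-b_j)(b_i^\sharp-b_j^\sharp).
\]
For $i\ne j$ this entire function is not identically zero, because $\Lambda$ is connected and $T_q$ determines $q$. By \eqref{born}, it is $O(e^{2(t+\delta)|\Im z|})$.

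Let $\zeta$ be a zero of $I$ of order $\nu$. We attach to each $q_i$ a binary word of length $\nu$, so that $\ord_\zeta d_{ij}$ is at least the number of positions where the words of $q_i$ and $q_j$ agree. We use $\hat b_i\hat b_i^\sharp=I/(4\Omega^2)$. As no gap is closed, there are three cases.
\begin{itemize}
\item If $\zeta\in D$, then $\hat b_i$ and $\hat b_i^\sharp$ have orders $n_i$ and $\nu-n_i$. Take $n_i$ ones followed by $\nu-n_i$ zeros.
\item If $\zeta$ is inside a band, both orders are $\nu/2$. Take all words equal.
\item If $\zeta$ is an edge, each $\hat b_i$ has order $\nu-1$ in $\kappa$, and the leading coefficients agree up to sign. The order of $d_{ij}$ in $\la$ is that of $\hat b_i-\hat b_j$ in $\kappa$. Take $\nu-1$ zeros followed by a symbol that records the sign.
\end{itemize}
In each position at least $K(K-2)/4$ pairs of words agree. Hence
\[
\sum_{i<j}\ord_\zeta d_{ij}\ge\frac{K(K-2)}4\,\ord_\zeta I\qquad\text{for all }\zeta\in\C .
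\]
An even function of type $\tau$ that is bounded on $\R$ has $2\tau R/\pi+o(R)$ zeros in $|z|<R$, by the Cartwright--Levinson theorem. Counting zeros, we obtain
\[
\frac{K(K-1)}2\,(t+\delta)\ge\frac{K(K-2)}4\,(t+1).
\]
This says $K(1-t-2\delta)\le2-2\delta$. Thus $K\le4/(1-t)$. \qed

\subsection{Proof of Theorem \ref{T4}.}\label{p4}

Let $M_y$ be the monodromy matrix of $p(\cdot+y)$. Call $p$ \emph{rigid at $y$} if $X=0$ is the only entire matrix function of $\la$ that satisfies
\begin{equation}\label{rigid}
\tr X=\tr XM_y=0,\qquad \|X\|\le C(1+|z|)^Ke^{\ell|\Im z|}
\end{equation}
for some $C,K$ and some $\ell<1$. Adding a constant to $p$ does not affect this property. Let $\mathcal R$ be the set of potentials that are rigid at every rational $y$.

\begin{lemma}
The set $\mathcal R$ is a dense $G_\delta$ in $L^2(\R/\Z)$. It is dense in every $\Iso(\sigma)$ with all gaps open.
\end{lemma}

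\begin{proof}
Translations act by homeomorphisms on both spaces. By Baire's theorem and (P2), it suffices to show that the potentials rigid at $0$ form a $G_\delta$ set that is dense in each such $\Iso(\sigma)$.

For each integer $K\ge1$, the traceless entire $X$ with
\[
\|X\|\le(1+|z|)^Ke^{(1-1/K)|\Im z|},\qquad \max_{|\la|\le1}\|X\|\ge1/K
\]
form a compact family, by Montel's theorem. So the set of $p$ with $\tr XM=0$ for some member of this family is closed. The union of these closed sets is the set of $p$ that are not rigid at $0$.

Call a set of indices \emph{thick} if it contains all integers of $[L,L^2]$ for arbitrarily large $L$. Let $f$ be a scalar entire function with the bound in \eqref{rigid}, and suppose $f(\mu_j)=0$ on a thick set. Then $f=0$. Indeed, in Jensen's formula on $|z|=R=\pi L^2$, these zeros contribute $(2/\pi+o(1))R$, while the bound allows only $(2\ell/\pi+o(1))R$.

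Now let all gaps be open. Consider the potentials for which both
\[
\{j:\mu_j\text{ is an edge}\}\quad\text{and}\quad\{j:\mu_j\in\gamma_j\}
\]
are thick. By (P2) they are dense in $\Iso(\sigma)$. Let $p$ be one of them and let $X$ satisfy \eqref{rigid} with $y=0$. Then
\[
X_{11}(M_{11}-M_{22})+X_{12}M_{21}+X_{21}\vp=0 .
\]
If $\mu_j$ is an edge, then $M_{11}=M_{22}$ and $M_{21}\ne0$ at $\mu_j$, so $X_{12}(\mu_j)=0$. Hence $X_{12}=0$. If $\mu_j\in\gamma_j$, then $M_{11}\ne M_{22}$ at $\mu_j$, so $X_{11}(\mu_j)=0$. Hence $X_{11}=0$, and finally $X_{21}=0$.
\end{proof}

The next lemma lets us prescribe infinitely many zeros of $B$.

\begin{lemma}\label{fix}
For real $r\in L^2(x_0,x_0+\ell)$ put $r_j=\int re^{-\pi i(2j+1)x/\ell}dx$, $j\ge0$. Let $R_j$ be continuous complex functions on the ball $\|r\|\le\delta$. Suppose $|R_j|\le d_j$, where $(2/\ell)\sum d_j^2\le\delta^2$. Then some $r$ in the ball satisfies $r_j+R_j(r)=0$ for all $j\ge0$.
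\end{lemma}

\begin{proof}
The map $r\mapsto(r_j)$ is a real-linear bijection onto complex $\ell^2$, and $\|r\|^2=(2/\ell)\sum|r_j|^2$. The set $\{r:|r_j|\le d_j\text{ for all }j\}$ is compact and convex. The map $(r_j)\mapsto(-R_j(r))$ sends it continuously into itself. Apply Schauder's theorem.
\end{proof}

\noindent{\bf Proof of i).}
Let $q$ and $\wt q$ have the same states and be supported in $[y-\ell/2,y+\ell/2]$, with $y$ rational. Move the origin to $y$ and put $X=T_{\wt q}-T_q$. By Lemma \ref{states}, the diagonal entries of $X$ in the basis $e_\mp$ vanish. The other two entries are $\wt b-b$ and $\wt b^\sharp-b^\sharp$. By \eqref{born} and \eqref{frame},
\begin{equation}\label{X}
\tr X=\tr XM_y=0,\qquad \|X\|\le Ce^{\ell|\Im z|}.
\end{equation}
If $p\in\mathcal R$ and $\ell<1$, it follows that $X=0$ and $\wt q=q$.

Suppose that $K>1/(1-t)$ classes share the states of a perturbation of length $t$. All have length $t$, and two of them have centres within $1/K$ of each other modulo $1$. After an integer shift, these two are supported in an interval of length $t+1/K<1$. Enlarge it slightly to make its centre rational. The two perturbations then coincide, a contradiction. For $t<1/2$ only one class remains. \qed

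\medskip\noindent{\bf Proof of ii).}
For an integer $K\ge1$, consider the set of $q\in L^2(x_1,x_2)$ for which some $\wt q\in L^2(-K,K)$ has the same $w$ and satisfies
\[
\|\wt q\|\le K,\qquad \|\wt q-q(\cdot-m)\|_{H^{-1}(\R)}\ge1/K\quad\text{for all }m\in\Z .
\]
This set is closed, because weak convergence in $L^2(-K,K)$ implies convergence in $H^{-1}$ and convergence of transfer matrices. The union of these sets consists exactly of the $q$ not determined by their states. So it remains to prove density.

Put $t=x_2-x_1$. Choose a rational $\tau$ with odd denominator such that $\max(0,t-\frac12)<\tau<t$. The points $z_j=\pi(j+\frac12)/\tau$ then stay at a positive distance from $\pi\Z$. Fix $q_*\in L^2(x_1,x_2)$, and let $q=q_*+r$ with $r\in L^2(x_1,x_1+\tau)$, $\|r\|\le1$. By \eqref{born}, for large $j$,
\[
B(z_j)=r_j+R_j(r),\qquad |R_j(r)|\le\Big|\int q_*e^{-2iz_jx}dx\Big|+\frac Cj .
\]
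The last bound is square summable. Apply Lemma \ref{fix}, with $R_j$ replaced by zero for $j\le L$. Taking $L$ large, we obtain $q$ arbitrarily close to $q_*$ with $b(z_j)=0$ for all $j>L$. These points $z_j^2$ lie inside the bands.

Let $\wt q$ have the same states as this $q$. Since $|\wt b|=|b|$ on $\sigma$, also $\wt b(z_j)=0$ for $j>L$. After an integer shift of $\wt q$, both supports lie in an interval with rational centre and length $\ell$, where $t+\frac12<\ell<\tau+1$. The matrix $X$ of \eqref{X} vanishes at $z_j^2$ for $j>L$. Therefore
\[
\frac{X(\la)}{\cos\tau z}\prod_{j=0}^L(\la-z_j^2)
\]
is entire and satisfies \eqref{rigid} with exponent $\ell-\tau<1$. Hence $X=0$ and $\wt q=q$. \qed

\medskip\noindent{\bf Proof of iii).}
Let $c=e^{-L}$, with $L$ large. By (P4), (P5) and Rouch\'e's theorem, the solutions of $\rho=-c$ in $D$ are simple and non-real. They are the points $z_j^2$, $j\ge0$, and their conjugates, where
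\[
z_j=\pi(2j+1)+iL+O\big((j+L)^{-1}\big).
\]

We first find $q\ne0$ for which $B$ vanishes at all these points. Take a real $\phi$ supported in $[0,\min(t-\frac12,\frac12)]$, and put $u_0=\phi+\phi(\cdot-\frac12)$, normalized by $\|u_0\|=1$. Then $\int u_0e^{-2\pi i(2j+1)x}dx=0$ for all $j$. Let
\[
q=e^{-2Lx}(u_0+r),\qquad r\in L^2(0,\tfrac12),\quad\|r\|\le\tfrac12 .
\]
By \eqref{born}, $B(z_j)=r_j+R_j(r)$ with $|R_j|\le C/(j+L)$, where $C$ does not depend on $L$. For large $L$, Lemma \ref{fix} with $\ell=\frac12$ gives $r$ such that $B(z_j)=0$ for all $j$. The resulting $q$ is nonzero and supported in $[0,t]$.

Now put
\[
\wt T=(1+cM)\,T_q\,(1+cM)^{-1}.
\]
Then $\wt a=a$ and
\[
\wt B=B\,\frac{\rho(1+c\rho)}{\rho+c},\qquad \wt B^\sharp=B^\sharp\,\frac{\rho+c}{\rho(1+c\rho)} .
\]
The matrix $1+cM$ is singular only where $\rho=-c$, and $B$ vanishes there. So $\wt T$ is entire, and it is admissible.

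For large $L$ we have $|\rho|\ge2c$ in the finite gaps and on $\Im z=1$, while $\rho>0$ on $\gamma_0$. Hence $\wt B/B>0$ in all gaps, and $\wt B,\wt B^\sharp$ are square integrable on $\Im z=1$. Clearly $\wt B^\sharp=O(e^{\Im z})$ in $\Pi$. The bound $\wt B=O(e^{(2t-1)\Im z})$ holds on $\Im z=1$ and for large $\Im z$. By Phragm\'en--Lindel\"of it holds throughout $\Pi$.

Theorem \ref{key} gives a perturbation $\wt q$ of the same $p$, supported in $[-\frac12,t-\frac12]$, with $T_{\wt q}=\wt T$. It has the same states as $q$. An integer shift of $q$ multiplies $B\not\equiv0$ by a power of $\rho$, whereas $\wt B/B$ has poles in $D$. So $\wt q$ is not equivalent to $q$. \qed

\begin{thebibliography}{BKW}\small
\bibitem[Be]{Be} C. Bennewitz, A proof of the local Borg--Marchenko theorem, Comm. Math. Phys. 218 (2001).
\bibitem[B]{B} R. P. Boas, Entire Functions, Academic Press, 1954.
\bibitem[BKW]{BKW} B. M. Brown, I. Knowles, R. Weikard, On the inverse resonance problem, J. London Math. Soc. 68 (2003).
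\bibitem[BW]{BW} B. M. Brown, R. Weikard, The inverse resonance problem for perturbations of algebro-geometric potentials, Inverse Problems 20 (2004).
\bibitem[CC]{CC} J. Cilleruelo, A. C\'ordoba, Trigonometric polynomials and lattice points, Proc. Amer. Math. Soc. 115 (1992).
\bibitem[F]{F} N. E. Firsova, Resonances of the perturbed Hill operator with exponentially decreasing extrinsic potential, Mat. Zametki 36 (1984).
\bibitem[IK]{IK} A. Iantchenko, E. Korotyaev, Periodic Jacobi operator with finitely supported perturbations: the inverse resonance problem, arXiv:1105.3397.
\bibitem[K1]{K1} E. Korotyaev, Inverse resonance scattering on the half line, Asymptot. Anal. 37 (2004).
\bibitem[K2]{K2} E. Korotyaev, Inverse resonance scattering on the real line, Inverse Problems 21 (2005).
\bibitem[K3]{K3} E. Korotyaev, Resonance theory for perturbed Hill operator, arXiv:1107.2689; see also arXiv:0904.2871.
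\bibitem[K4]{K4} E. Korotyaev, Inverse problem and the trace formula for the Hill operator, II, Math. Z. 231 (1999).
\bibitem[KS]{KS} E. Korotyaev, K. M. Schmidt, On the resonances and eigenvalues for a 1D half-crystal with localised impurity, arXiv:1107.2692.
\bibitem[Ko]{Ko} R. Kozhan, Finite range perturbations of finite gap Jacobi and CMV operators, arXiv:1410.7272.
\bibitem[M]{M} V. A. Marchenko, Sturm--Liouville Operators and Applications, Birkh\"auser, 1986.
\bibitem[MO]{MO} V. A. Marchenko, I. V. Ostrovskii, A characterization of the spectrum of the Hill operator, Mat. Sb. 97 (1975).
\bibitem[P]{P} M. Plotkin, Binary codes with specified minimum distance, IRE Trans. Inform. Theory 6 (1960).
\bibitem[S]{S} B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, Ann. of Math. 150 (1999).
\bibitem[SY]{SY} M. Sodin, P. Yuditskii, Almost periodic Sturm--Liouville operators with Cantor homogeneous spectrum, Comment. Math. Helv. 70 (1995).
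\bibitem[VY]{VY} A. Volberg, P. Yuditskii, On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length, arXiv:math/0104156.
\bibitem[XY]{XY} X.-C. Xu, C.-F. Yang, Inverse resonance problems for the Schr\"odinger operator on the real line with mixed given data, arXiv:1703.01708.
\bibitem[Z1]{Z1} M. Zworski, Distribution of poles for scattering on the real line, J. Funct. Anal. 73 (1987).
\bibitem[Z2]{Z2} M. Zworski, A remark on isopolar potentials, SIAM J. Math. Anal. 32 (2001).
\end{thebibliography}

\end{document}
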